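# How Much Speed Does Online Coflow Scheduling Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online concurrent open shop and coflow scheduling with the objective of total weighted flow time. For concurrent open shop on $m$ machines and every fixed non-integer speed $s>1$, we show that the optimal competitive ratio is $(\log m)^{1/\lfloor s\rfloor}$, up to a factor $O((\log\log m)^{1/\lfloor s\rfloor})$. For coflows on a switch the same lower bound holds, and speed $2k+\varepsilon$ gives ratio $O((\log m)^{1/k})$. In both models a constant ratio is possible if and only if the speed is $\Omega(\log\log m)$. The algorithm is deterministic and runs in polynomial time. The lower bound holds for randomized algorithms and unit weights. We also give a deterministic $(e+\varepsilon)$-competitive algorithm, without extra speed, for preemptive weighted completion time.

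## 1. Introduction

### The model

There are $m$ resources. Job $j$ has a release time $r_j$, a weight $w_j>0$ and a nonempty finite set of tasks, all revealed at time $r_j$. A task has a positive size and a fixed set of at most $\kappa$ resources, which it occupies while it runs. Preemption is allowed. The job completes at the time $C_j$ when its last task does.

Let $p_{ij}$ be the total size of the tasks of $j$ that use resource $i$, and write $p_i(S)=\sum_{j\in S}p_{ij}$. Let $g\le m$ be a known bound on the number of resources used by one job.

* **Concurrent open shop** is the case $\kappa=1$.
* **Coflow scheduling** has $\kappa=2$: the resources are ports, and a task uses one input and one output. Our flow-time results also cover the packet model, where the data are integers and a switch of speed $s$ sends one matching of unit packets every $1/s$ time units.

The objective is the weighted flow time $\sum_j w_j(C_j-r_j)$. A constant competitive ratio is impossible even on one machine [4, 18]. As usual [15], we therefore run the algorithm at speed $s\ge1$ and compare it with the offline optimum at speed 1. We write $F_j^*$ for the flow time of $j$ in the optimum and $\mathrm{OPT}=\sum_jw_jF_j^*$.

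### Previous work

The theory of these models has concentrated on $\sum_jw_jC_j$. Khuller, Li, Sturmfels, Sun and Venkat [16] gave polynomial-time competitive ratios of 10 for concurrent open shop, improving on [9], and 12 for coflows. Better offline algorithms [20, 7] lower the latter slightly. That objective measures time from the start of the system, so it says little about how long jobs wait in a system that has been running for a long time.

Flow time is well understood when each job is a single task. Speed $1+\varepsilon$ gives a constant ratio on unrelated machines [1], and speed $2+\varepsilon$ does so for individual flows [8] (see also [14]). For jobs with many tasks, Kulkarni and Li [17] gave an offline approximation for concurrent open shop. Flow time for coflows is posed as an open problem in [13, 17].

The best online guarantee I know of treats the tasks as separate jobs. Its ratio is linear in the number of tasks per job. I know of no earlier superconstant lower bound in these models for algorithms with arbitrary constant speed. The speed lower bound of [11] concerns general polytopes and algorithms that do not know job sizes.

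### Results

**Theorem 1.** For weighted flow time:

1. For concurrent open shop and every fixed non-integer $s>1$, the optimal competitive ratio is
$$\Omega\Big(\big(\tfrac{\log m}{\log\log m}\big)^{1/\lfloor s\rfloor}\Big)\qquad\text{and}\qquad O\big((\log m)^{1/\lfloor s\rfloor}\big).$$
2. The lower bound holds for every fixed $s\ge1$, and also for coflows. For coflows, every fixed $s>2k$, with $k\ge1$ an integer, gives ratio $O((\log m)^{1/k})$.
3. In both models, a ratio independent of $m$ is achievable if and only if $s=\Omega(\log\log m)$.

In particular, the exponent for concurrent open shop jumps at each integer speed. Theorem 1 follows from the next two statements.

**Theorem 2 (upper bound).** For every integer $k\ge1$ and $\eta\in(0,1]$, a deterministic polynomial-time online algorithm with speed $(1+\eta)\kappa k$ has competitive ratio $O(\eta^{-5}(\log 2g)^{1/k})$. The implied constant is absolute.

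**Theorem 3 (lower bound).** Let $h,R\ge2$ be integers and let $s<h$. For concurrent open shop on $(2R^h)^{R^{h-1}}$ machines, every randomized online algorithm with speed $s$ has competitive ratio at least $\frac R8(1-s/h)^2$. This holds with unit weights and integer data.

Section 6 improves the known bounds for completion time as well.

### The idea of the algorithm

Each job waits for some time before it is admitted. We choose the waiting times so that their weighted sum is small and the admitted jobs never overload a resource.

A job of time scale $f$ can afford to wait about $\rho f$, where $\rho$ is the target ratio. This lets us detect and remove overload among jobs whose scales are within a factor $\rho$ of each other, before any of them runs. One unit of speed therefore handles one such band of scales.

Seen from a job of scale $f$, the top $k-1$ bands use $k-1$ units of speed. The last unit handles all scales below $\theta=f/\rho^{k-1}$. Those jobs are controlled by exponential prices, which allow an excess of about $\theta\log g$ work. This excess is at most $\rho f$ when $\rho^k\ge\log g$.

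The algorithm draws on doubling [10], exponential pricing [2] and the primal-dual rule for concurrent open shop [19]. Comparing a price at a job's release with the price while the optimum serves it is an idea from [1]. The lower bound uses a shrinking set of machines, as in online load balancing [3].

## 2. The admission procedure

Set
$$\varepsilon=1/\lceil 20/\eta\rceil,\qquad N=\lceil\ln(60g/\varepsilon)\rceil .$$
Let $\rho$ be the least power of two that is at least $\max\{1/\varepsilon,N^{1/k}\}$, and let $P=\rho/\varepsilon$.

**Phases.** A job is *waiting* from its release until its admission. A waiting job has a *level* $f\in\{2^n:n\in\mathbb Z\}$ and is in a *phase* at that level.

* If the phase lasts for time $Pf$, the job is *admitted*, and its level never changes again.
* If the job is *promoted* before then, the phase ends and a new phase at level $2f$ starts at once.

**Credits and meters.** When job $j$ starts a phase at level $f$ at time $t_0$, its *credit* is set to $w_jf$. It also starts one *meter* on each resource $i$ with $p_{ij}>0$. The meter runs until the phase ends and has *threshold* $\theta=f/\rho^{k-1}$. It *counts* those jobs released while it runs whose initial level is at most $\theta$. Its *reading* and *price* are
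$$X(t)=p_i(\text{jobs counted so far})-(1+\varepsilon)(t-t_0),\qquad 
\varphi(t)=\frac{w_jf}{\theta}\exp\Big(\frac{X(t)}{\theta}-N\Big).$$
Let $\Pi_i(f)$ be the total price of the running meters on resource $i$ with threshold at least $f$.

**Releases.** Simultaneous events are handled one at a time, admissions first. When job $q$ is released at time $t$, do the following.

1. Give $q$ the least initial level $f_q\ge\max_ip_{iq}$ such that
$$\sum_ip_{iq}\,\Pi_i(f_q)\le w_qf_q. \tag{1}$$
Update the meters that count $q$, and start the first phase of $q$.
2. Promote every job that has a meter with $X>N\theta$.
3. For a resource $i$ and a level $f$, let $S_{i,f}$ be the set of waiting jobs that use $i$, have level at most $f$, and were released in $[t-f/\varepsilon,t]$. While some such set violates
$$p_i(S_{i,f})\le(1+2\varepsilon)f/\varepsilon, \tag{2}$$
decrease the credit of each $j\in S_{i,f}$ at rate $p_{ij}$ until some credit is zero, and promote that job.

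Meters started during these steps do not count $q$.

Step 1 is well defined because $\Pi_i(f)=0$ when $f$ exceeds all current levels. Step 2 promotes each job at most once per release. Step 3 promotes only jobs whose level is below the total work of the instance. So there are polynomially many levels and phases, and every job is admitted. Prices are used only in (1), and evaluating them within a factor of two changes only the constants below.

Let $a_j$ be the admission time of $j$, and let $\ell_j=a_j-r_j$ be its waiting time.

## 3. The waiting times are small

Let $V$ be the sum of $w_jf$ over all phases, where $j$ is the job and $f$ the level of the phase. Then $\sum_jw_j\ell_j\le PV$.

**Lemma 4.** $V\le130\,\mathrm{OPT}/\varepsilon$.

*Proof.* We use only that the optimum does $p_{ij}$ units of work for $j$ on resource $i$ during $[r_j,r_j+F_j^*]$, and that each resource works at rate at most 1.

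Let $V_1=\sum_qw_qf_q$. Let $V_2$ and $V_3$ be the sums of $w_jf$ over phases ended by Steps 2 and 3, respectively. A promotion doubles the level, so
$$V=V_1+2V_2+2V_3. \tag{3}$$

**Bounding $V_3$.** Consider a set $S_{i,f}$ that violates (2) at time $t$. The optimum serves its jobs with $F_j^*\le f$ inside $[t-f/\varepsilon,t+f]$. Their work on $i$ is therefore at most $(1+\varepsilon)f/\varepsilon$.

Hence at least a fraction $\varepsilon/(1+2\varepsilon)\ge\varepsilon/2$ of the removed credit comes from jobs with $F_j^*>f$. These jobs are at levels below $F_j^*$. The phases of $j$ at such levels have total credit at most $2w_jF_j^*$. Since $V_3$ is at most the total credit removed,
$$V_3\le4\,\mathrm{OPT}/\varepsilon. \tag{4}$$

**Bounding the prices.** For the analysis, extend each meter beyond its phase: it counts no more jobs, and its reading keeps falling at rate $1+\varepsilon$. For a meter $\mu$ put
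$$\Phi_\mu=\int_{t_0}^\infty\varphi(t)\,dt,\qquad \Phi=\sum_\mu\Phi_\mu .$$

Fix a meter $\mu$ with resource $i$ and threshold $\theta$, belonging to a phase of $j$ at level $f$. Write $\varphi[q]$ for its price just before the release of $q$ is handled. Call a counted job $q$ *fast* if $F_q^*\le\theta$, and *slow* otherwise.

Let $G(t)$ be the work on $i$ that the optimum has left at time $t$ on the fast jobs counted so far. All of it is done by time $t+\theta$, so $0\le G(t)\le\theta$. Consider
$$\Psi(t)=\theta\,\varphi(t)\,e^{-G(t)/\theta}.$$
Initially $\Psi=w_jfe^{-N}$. It changes in three ways.

* A fast job raises $X$ and $G$ equally, so $\Psi$ does not change.
* A slow job $q$ has $p_{iq}\le f_q\le\theta$. It raises $\Psi$ by at most $\theta\varphi[q](e^{p_{iq}/\theta}-1)\le2p_{iq}\varphi[q]$.
* Between releases, $X-G$ falls at rate at least $\varepsilon$. So $\Psi'\le-\varepsilon\Psi/\theta\le-\varepsilon\varphi/e$.

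Since $\Psi\ge0$,
$$\frac{\varepsilon}{e}\,\Phi_\mu\le w_jfe^{-N}+2\sum_{q\text{ slow}}p_{iq}\varphi[q].$$

Sum this over all meters. Each phase has at most $g$ meters. If $q$ is slow for some meter, then $f_q<F_q^*$. By (1), its terms $p_{iq}\varphi[q]$ over all meters add up to at most $w_qf_q<w_qF_q^*$. Thus
$$\Phi\le\frac e\varepsilon\big(ge^{-N}V+2\,\mathrm{OPT}\big). \tag{5}$$

**Bounding $V_2$.** A meter that triggers Step 2 has price at least $w_jf/\theta$. Its extension then contributes at least $w_jf/(1+\varepsilon)$ to $\Phi$. Hence
$$V_2\le2\Phi. \tag{6}$$

**Bounding $V_1$.** Jobs with $f_q\le2F_q^*$ contribute at most $2\,\mathrm{OPT}$. For any other job, $f_q/2>F_q^*\ge\max_ip_{iq}$, so level $f_q/2$ failed test (1). Therefore
$$\frac{w_qf_q}{2}<\sum_\mu p_{i(\mu),q}\,\varphi_\mu[q],$$
where $i(\mu)$ is the resource of $\mu$, and the sum is over meters running at the release of $q$ with threshold $\theta_\mu\ge F_q^*$.

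In time $\theta_\mu$ a price falls by a factor of at most $e^{1+\varepsilon}<3$. So $\varphi_\mu[q]\le3\varphi_\mu(t)$ whenever the optimum works on $q$. Integrate this inequality over the optimum's work on $q$ on resource $i(\mu)$, and sum over $q$. The terms belonging to one meter $\mu$ total at most $3\Phi_\mu$. Hence
$$V_1\le2\,\mathrm{OPT}+6\Phi. \tag{7}$$

Combining (3)–(7) and using $e^N\ge60g/\varepsilon$ gives
$$V\le\Big(2+\frac{8+20e}{\varepsilon}\Big)\mathrm{OPT}+\frac{10e}{60}V\le\frac{65}{\varepsilon}\mathrm{OPT}+\frac V2 .\qquad\blacksquare$$

## 4. The admitted jobs can be served

Put $\sigma=(1+14\varepsilon)k$.

**Lemma 5.** For every resource $i$ and time interval $I$,
$$\sum_{j:\,[r_j,a_j]\subseteq I}p_{ij}\le\sigma|I|.$$

*Proof.* Let $J$ be the set of jobs in this sum with $p_{ij}>0$. We cover their releases by disjoint *segments*, following the order in which events are handled.

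Start a segment at the first release of a job of $J$ that is not yet covered. Track the *record*, the largest level reached by a job of $J$ released in this segment. The record is first set, and can later rise, only at release events. After each event that sets or raises it, choose a job that attains it as the *holder*. The holder's current phase started during that event. End the segment when the current holder is admitted.

The segments lie in $I$ and have disjoint interiors. The record-setting events divide a segment into *pieces* with strictly increasing records. Throughout a piece the holder stays in one phase, since promoting it would raise the record. If $f^*$ is the final record, the last piece has length $Pf^*$.

Fix a piece of length $L$ with record $f$. If the job whose release opens the piece is in $J$, its work on $i$ is at most $f$. Let $U_0$ be the other jobs of $J$ released in the piece. Their levels are at most $f$ throughout the piece.

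Put $f^{(b)}=f/\rho^b$. For $1\le b\le k-1$, let $U_b$ consist of the jobs of $U_0$ that are admitted during the piece at a level at most $f^{(b)}$. Then $U_0\supseteq U_1\supseteq\dots\supseteq U_{k-1}$.

**The top $k-1$ bands.** Fix $0\le b\le k-2$. Cut the piece into at most $\varepsilon L/f^{(b)}+1$ blocks of length at most $f^{(b)}/\varepsilon$. A job of $U_0$ that is released and admitted in the same block has level at most $f^{(b)}/(\varepsilon P)=f^{(b+1)}$, so it belongs to $U_{b+1}$.

Thus all jobs of $U_b\setminus U_{b+1}$ released in one block are still waiting just after the last release in that block. Their levels are at most $f^{(b)}$, so (2) bounds their work. Summing over blocks,
$$p_i(U_b\setminus U_{b+1})\le(1+2\varepsilon)\big(L+f^{(b)}/\varepsilon\big).$$

**The remaining jobs.** Every job of $U_{k-1}$ has initial level at most $f^{(k-1)}$, which is the threshold $\theta$ of the holder's meter on $i$. So that meter counts all of them. It does not trigger Step 2 within the piece, and $N\le\rho^k$. Hence
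$$p_i(U_{k-1})\le(1+\varepsilon)L+N\theta\le(1+\varepsilon)L+\rho f.$$

We have $\sum_bf^{(b)}\le2f$ and $\rho\ge1/\varepsilon$. So the jobs of $J$ released in the piece have total work at most
$$(1+2\varepsilon)kL+6\rho f.$$
The records in a segment are distinct powers of two. The additive terms therefore sum to at most $12\rho f^*=12\varepsilon Pf^*$, which is at most $12\varepsilon$ times the length of the segment. Summing over segments proves the lemma. $\blacksquare$

**The schedule.** When $j$ is admitted, let $D_j$ be the least integer power of $1/\varepsilon$ that is at least $\ell_j/\varepsilon$. Give priority to jobs with smaller $D_j$, and break ties in favour of the job admitted later. At every moment, scan the unfinished tasks of admitted jobs in priority order, and run each task whose resources are still free. In the packet model, do this once per matching.

**Lemma 6.** If $s\ge(1+3\varepsilon)\kappa\sigma$, then $C_j\le a_j+D_j$ for every job $j$.

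*Proof.* Use induction over the finitely many values of $D_j$. Let $H$ consist of $j$ and the jobs of higher priority that run during $[a_j,a_j+D_j]$.

A job $q\in H$ with $D_q=D_j$ has $a_q\ge a_j$. A job $q\in H$ with $D_q<D_j$ has $D_q\le\varepsilon D_j$, so by induction $a_q\ge a_j-\varepsilon D_j$. In both cases $\ell_q\le\varepsilon D_j$. Hence
$$[r_q,a_q]\subseteq[a_j-2\varepsilon D_j,\;a_j+D_j]\qquad\text{for all }q\in H.$$
By Lemma 5, $p_i(H)\le(1+2\varepsilon)\sigma D_j$ for every resource $i$.

Suppose that a task of $j$ is unfinished at time $a_j+D_j$. At every moment of $[a_j,a_j+D_j]$, one of its at most $\kappa$ resources works on a job of $H$. This gives $sD_j\le(1+2\varepsilon)\kappa\sigma D_j$, a contradiction.

In the packet model the interval contains at least $sD_j-2$ complete matchings. Levels are at least 1 there, so $\varepsilon D_j\ge\ell_j\ge P>2$, and the contradiction remains. $\blacksquare$

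**Proof of Theorem 2.** We have $(1+3\varepsilon)(1+14\varepsilon)\le1+20\varepsilon\le1+\eta$, so Lemma 6 applies. The flow time of $j$ is at most $\ell_j+D_j\le2\ell_j/\varepsilon^2$. By Lemma 4, the total cost is at most
$$\frac{2PV}{\varepsilon^2}\le\frac{260\,\rho}{\varepsilon^4}\,\mathrm{OPT}.$$
Finally, $\rho=O(\varepsilon^{-1}(\log2g)^{1/k})$. $\blacksquare$

## 5. The lower bound

We keep a shrinking random set of machines under load $h>s$. An offline scheduler knows which machines stay loaded, and sacrifices the jobs that touch them. These jobs have a tiny share of the weight. An online scheduler cannot identify them in time.

### The instance

Let $T=R^h$, $\nu=R^{h-1}$ and $K=2T$. The machines are the strings $x\in[K]^\nu$. Choose a hidden string $\xi\in[K]^\nu$ uniformly at random.

For $1\le n\le\nu$, *round* $n$ is the interval $[(n-1)R,nR)$. Machine $x$ is *live* in round $n$ if it agrees with $\xi$ in its first $n-1$ coordinates.

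There are $h$ classes of jobs. For class $c\in\{1,\dots,h\}$ put $L_c=R^{c-1}$, and divide $[0,T)$ into *epochs* of length $R^c$. Consider one epoch, with last round $n^*$. Partition the machines into *groups* according to the suffix $(x_{n^*},\dots,x_\nu)$.

At each of the $R$ multiples of $L_c$ in the epoch, release one job for each group. The job needs $L_c$ units of work on every currently live machine of its group. Its weight is the reciprocal of the number of groups.

We use three properties of this instance.

* Class $c$ has total weight $T/L_c$.
* The input up to the end of round $n$ depends only on $\xi_1,\dots,\xi_{n-1}$.
* Each group has exactly one machine that is live in round $n^*$, called its *finalist*. The finalist receives all $R$ jobs of the group.

**Lemma 7.** For every $\xi$, $\mathrm{OPT}\le4hT$.

*Proof.* Call a group and its jobs *abandoned* if its suffix has $x_{n^*}=\xi_{n^*}$. On each machine give abandoned jobs the lowest priority. Order the other jobs by increasing class, and by release time within a class.

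Suppose machine $x$ receives a job that is not abandoned, and let $d$ be the first coordinate in which $x$ differs from $\xi$. The job is released in a round $n\le d$, and its epoch ends in a round $n^*\ge d$. So its epoch contains round $d$.

Hence, for each class $c$, the non-abandoned jobs on $x$ come from a single epoch and have total size at most $R^c$. They have size $L_c$ and arrive $L_c$ apart. The non-abandoned work of lower classes is at most $\sum_{c'<c}R^{c'}\le2L_c$. So each of these jobs has flow time at most $3L_c$, and all non-abandoned jobs together cost at most $3hT$.

The abandoned jobs have total weight $K^{-1}\sum_cT/L_c\le1$. Each machine receives at most $hT$ work in total, so each abandoned job has flow time at most $hT$. $\blacksquare$

**Lemma 8.** Every online algorithm with speed $s<h$ has expected cost at least $\frac12RhT(1-s/h)^2$.

*Proof.* Let $y_{c,n}(x)$ be the work done on class $c$ by machine $x$ in round $n$. Let $\bar y_{c,n}$ be its average over the machines live in that round. Then $\sum_c\bar y_{c,n}\le sR$.

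Condition on the algorithm's random bits and on $\xi_1,\dots,\xi_{n-1}$. This fixes $y_{c,n}$. Every live machine is equally likely to become a finalist of the current class-$c$ epoch, and the number of finalists is fixed. So the average of $y_{c,n}$ over these finalists has expectation $\mathbb E\,\bar y_{c,n}$.

For a group, let $\delta\in[0,1]$ be the fraction of its $R^c$ units of work on its finalist that is unfinished when the epoch ends. Choose a class, then an epoch, then a group, each uniformly at random. Including this choice in the expectation,
$$\mathbb E[1-\delta]\le\frac1{hT}\sum_{c,n}\mathbb E\,\bar y_{c,n}\le\frac{\nu sR}{hT}=\frac sh .$$

At the end of the epoch, the group's jobs have ages $L_c,2L_c,\dots,RL_c$. Let $u_b\in[0,1]$ be the unfinished fraction, on the finalist, of the job of age $bL_c$. Then $\sum_bu_b=\delta R$, and the total flow time of these jobs is at least
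$$L_c\sum_{b=1}^Rb\,u_b\;\ge\;L_c\sum_{b=1}^Ru_b\sum_{b'\le b}u_{b'}\;\ge\;\frac{L_c}{2}(\delta R)^2=\frac R2\,R^c\,\delta^2. \tag{8}$$

Multiply by the weights and sum over groups, epochs and classes. The expected cost is at least $\frac12RhT\,\mathbb E[\delta^2]$, and $\mathbb E[\delta^2]\ge(\mathbb E\,\delta)^2\ge(1-s/h)^2$. $\blacksquare$

**Proof of Theorem 3.** By Lemmas 7 and 8, some $\xi$ gives the stated ratio.

To obtain unit weights and integer data, multiply all weights, sizes and times by $K^\nu$. Replace each job of weight $w$ by $w$ unit-weight copies, each with a $1/w$ share of its work on every machine. This replacement does not increase the optimum. If a fraction $u_b$ of a job's work remains on the finalist, then at least that fraction of its copies is unfinished. So the bound (8) still applies. $\blacksquare$

**Proof of Theorem 1.** Concurrent open shop embeds in coflow scheduling by replacing each machine with its own input-output pair. So Theorem 3 holds for coflows with twice as many resources, also in the packet model.

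Put $Y=\log_2m/(3\log_2\log_2m)$ and $R=\lfloor Y^{1/(h-1)}\rfloor$. If $R\ge2$, then $2R^h\le(R^{h-1})^3\le Y^3$. The instance therefore uses at most $Y^{3Y}\le m$ machines.

Taking $h=\lfloor s\rfloor+1$ gives the lower bounds in parts 1 and 2. Taking $h=\lceil2s\rceil$ gives ratio at least $R/32$, which tends to infinity along any sequence with $s=o(\log\log m)$.

The upper bounds in parts 1 and 2 follow from Theorem 2 with small $\eta$, using $k=\lfloor s\rfloor$ in part 1. For part 3 take $\eta=1$ and $k=\lfloor s/4\rfloor$. $\blacksquare$

## 6. Weighted completion time

We return to the objective of [16], now without extra speed. Allow any environment in which the vector of task processing rates must lie in a downward-closed polytope $\mathcal P$. We assume that its restriction to the released tasks is given by a linear program. This includes preemptive concurrent open shop, coflows with divisible data, and unrelated machines with preemption and migration.

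For concurrent open shop, the deterministic ratios of [16] are 10 in polynomial time and 3 in exponential time. For single-task jobs, the best deterministic ratios I know of are 4 for general polytopes [12] and 3 for unrelated machines [5, 12].

**Theorem 9.** For every $\varepsilon>0$, a deterministic polynomial-time online algorithm is $(e+\varepsilon)$-competitive for $\sum_jw_jC_j$ in this setting.

We solve the linear program used in [9, 16], but run its fractional solution instead of rounding it. The constant $e$ arises as in randomized doubling [6].

*Proof.* Let $\mathbf p_j$ be the vector of task sizes of job $j$. Fix an integer $n\ge1$, and put $t_b=(1+1/n)^b$ for $b\in\mathbb Z$.

At time $t_b$, call $j$ *eligible* if $r_j\le t_b$ and $\mathbf p_j\in t_b\mathcal P$. Finished jobs remain eligible. Compute a vector $z^b$ that maximizes $\sum_jw_jz_j^b$ subject to
$$\sum_jz_j^b\,\mathbf p_j\in t_b\mathcal P,\qquad 0\le z_j^b\le1,\qquad z_j^b=0\text{ for ineligible }j .$$
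During $[t_b,t_{b+1})$, use the rates $\sum_jz_j^b\,\mathbf p_j/t_b$. This processes a fraction $z_j^b/n$ of every task of $j$, until the job is complete.

We have $z^b=0$ for small $b$ and $z^b=\mathbf 1$ for large $b$. Only polynomially many programs need to be solved.

Consider the jobs that the optimum completes by time $t_b$. By convexity and downward closure, their indicator vector is feasible for this program. So $\sum_jw_j(1-z_j^b)$ is at most the weight that the optimum has not completed at time $t_b$. Define
$$B_j=\sum_b(t_b-t_{b-1})(1-z_j^b).$$
Then $\sum_jw_jB_j$ is at most the optimal cost.

Let $c$ be the first index with $\sum_{b\le c}z_j^b\ge n$. Then $C_j\le t_{c+1}$. Also $\sum_{b<c}z_j^b<n$, and the lengths $t_b-t_{b-1}$ increase with $b$. Hence
$$\sum_{b<c}(t_b-t_{b-1})z_j^b\le t_{c-1}-t_{c-1-n}.$$
It follows that $B_j\ge t_{c-1-n}$, so $C_j\le(1+1/n)^{n+2}B_j$. Take $n=\Theta(1/\varepsilon)$. $\blacksquare$

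## 7. What remains open

For concurrent open shop, the $\log\log m$ factor in Theorem 1 remains. At an integer speed $s\ge2$, the exponent is only located between $1/s$ and $1/(s-1)$. For coflows, the upper and lower bounds differ by a factor of two in speed. Theorem 9 needs divisible work, so it does not cover the packet model or non-preemptive schedules.
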